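\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\d{{\rm d}}
\def\Im{\mathop{\rm Im}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\cC{{\cal C}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\I{{\cal I}}
\def\K{{\cal K}}
\def\cN{{\cal N}}
\def\O{{\cal O}}
\def\cP{{\cal P}}
\def\cS{{\cal S}}
\def\V{{\cal V}}
\def\Y{{\cal Y}}
\def\cZ{{\cal Z}}
\def\om{\omega}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\Up{\Upsilon}
\def\pd{\partial}
\def\an#1{\langle#1\rangle}
\begin{document}
\title{Special Lagrangian submanifolds with conical singularities:
desingularization at arbitrary rates and independent scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
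\maketitle

\section{Introduction}

A {\it special Lagrangian $m$-fold (SL $m$-fold)} in an almost Calabi--Yau $m$-fold $(M,J,\om,\Om)$ is a real $m$-dimensional submanifold on which $\om$ and $\Im\Om$ vanish. Compact SL $m$-folds can degenerate, and the simplest limits are SL $m$-folds $X$ with {\it isolated conical singularities} $x_1,\ldots,x_n$, modelled on SL cones $C_1,\ldots,C_n$ in $\C^m$. Throughout, $m\ge3$ and submanifolds are embedded.

This paper is about undoing such a degeneration. Let $L_i$ be an {\it Asymptotically Conical (AC)} SL $m$-fold in $\C^m$ with cone $C_i$ and {\it rate} $\lambda<2$, so that at radius $r$ it lies within $O(r^{\lambda-1})$ of $C_i$. Given small scales $t_i>0$, we ask for a nonsingular SL $m$-fold close to $X$ which looks like $t_iL_i$ near $x_i$. It may lie in $(M,J,\om,\Om)$, or in a nearby member $(M,J^s,\om^s,\Om^s)$ of a family. Two cohomological equations have to hold. One relates $[\om^s]$ to invariants $Y(L_i)$, and the other relates $[\Im\Om^s]$ to invariants $Z(L_i)$.

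The problem was studied by Joyce \cite{J3,J4}. His final theorem \cite[Th.~8.9]{J4} assumes that $m<6$, that both sides of the second equation vanish, and that
\[
\lambda\le0,\qquad t_1=\cdots=t_n=t,\qquad |s|\le t^\vartheta
\]
for a certain $\vartheta<2$. Imagi \cite[Th.~1.4]{Imagi} removed the first two assumptions. He retains the three displayed restrictions, and states his theorem for $\vartheta>2$.

We shall remove these three restrictions, up to a finite-dimensional obstruction which we show can really occur. Our main result, Theorem \ref{main}, involves a {\it level\/} $\ell\in(0,2]$, which we are free to choose. In every dimension it glues in $L_i$ of any rate $\lambda\in[0,\ell)$, whenever the two equations hold and
\[
|s|+\max\nolimits_it_i^{2-\lambda}<\min\nolimits_it_i^{2-\ell}.
\]
The result is special Lagrangian for a K\"ahler form $\om^s+\d\d^c\phi$. Here $\phi$ is small and lies in a fixed space of functions, isomorphic to an {\it obstruction space} $\O_\ell$ attached to $X$. In particular $\phi=0$ if $\O_\ell=0$. This has the following consequences.
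\begin{itemize}
\item When $\ell=2$ there is no restriction on the rates, on the ratios of the scales, or on the size of $s$ relative to the scales. We have $\O_2=0$ if, for instance, each $C_i$ is stable or a transverse pair of planes. When $\O_2=0$ the two equations are {\it necessary and sufficient\/} for desingularization (Theorem \ref{iff}).
\item For every $X$ we have $\O_\ell=0$ below an explicit level $\ell_*>0$, computed from the spectra of the cones. So Joyce's theorem holds for all $m\ge3$, all rates $\lambda<\ell_*$ and all $\vartheta>2-\ell_*$, with no change to $\om^s$ (Theorem \ref{common}). This is new even for $\lambda=0$. The first equation can force $|s|\ge ct^2$, and for $m\ge6$ neither of the theorems above covers that case.
\item Suppose $H^1_{\rm cs}(X')\to H^1(X')$ is zero, where $X'$ is the nonsingular part of $X$. Then at a common scale and with the structure on $M$ fixed, only translates of AC SL $m$-folds of rate 0 can be glued in. If also $\ell_*<2$, the exponent $2-\ell_*$ is optimal (Corollary \ref{sharpcor}).
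\end{itemize}

The method is as follows. We superpose $X$ and $t_iL_i$ along the whole neck joining them, so that the error is the smaller of their two deviations from the cone. We measure it against the larger of two weights with different exponents, one adapted to $X$ and one to $L_i$. With these weights all the obstructions lie on $X$. We cancel them by deforming $X$, moving its singular points and cones, and if necessary changing the K\"ahler form. We also prescribe the flux of $\Im\Om$ through each neck separately, so that a small neck never has to absorb an error made in a large one.

Section \ref{s2} collects background material and reviews the earlier theorems. Section \ref{s3} defines $\O_\ell$, \S\ref{s4} proves the main result, and \S\ref{s5} proves the converses.

Several ideas come from other authors. The Lagrangian neighbourhoods, the way they are glued, and the use of bounded harmonic functions on $L_i$ are due to Joyce \cite{J1,J3,J4}. Section \ref{s3} is modelled on his deformation theory \cite{J2}, which moves the singular points and perturbs the K\"ahler form to gain transversality. Weighted spaces were used in SL gluing by Pacini \cite{Pac} and Imagi \cite{Imagi}. Like Imagi, we solve a modified equation on an open set of parameters, and Proposition \ref{nec} follows his proof that cohomological conditions are necessary. Patching right inverses is familiar from gauge theory \cite[\S7.2]{DK}. Lotay \cite{Lot}, Bera \cite{Bera} and Englebert \cite{Eng} desingularize coassociative, associative and Cayley submanifolds, and they too link gluing to the deformation theory of the singular submanifold.

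\section{Special Lagrangian geometry}
\label{s2}

The geometric results quoted here are proved in \cite{J1}, and we cite the summary in \cite[\S3--\S4]{J4}. Homology and cohomology have real coefficients.

\subsection{Almost Calabi--Yau $m$-folds and SL cones}

On $\C^m$ put $\om'=\frac i2\sum\d z_j\wedge\d\bar z_j$ and $\Om'=\d z_1\wedge\cdots\wedge\d z_m$. An {\it almost Calabi--Yau $m$-fold\/} $(M,J,\om,\Om)$ is a compact K\"ahler manifold with a nowhere vanishing holomorphic $(m,0)$-form $\Om$. At each $x\in M$ the pair $(\om,\Om)$ is isomorphic to $(\om',\psi(x)^m\Om')$ for a unique $\psi(x)>0$. A {\it family of deformations} is a smooth family of such structures $(J^s,\om^s,\Om^s)$, for $s$ in a neighbourhood $\F$ of 0 in a Euclidean space, equal to $(J,\om,\Om)$ at $s=0$.

If $V$ is a vector field along an SL $m$-fold $N$, then a calculation on $\R^m\subset\C^m$ gives
\begin{equation}
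(V\cdot\Im\Om)|_N=\psi^m*\beta_V,\quad\text{where }\beta_V=-(V\cdot\om)|_N.
\label{var}
\end{equation}
The Hodge star is always that of the induced metric. So the derivative of $\Im\Om|_N$ along $V$ is $\d(\psi^m*\beta_V)$. Cotangent bundles carry the symplectic form $\hat\om=\sum\d x_j\wedge\d y_j$, so that a 1-form $\beta$, viewed as a section, has $\beta^*\hat\om=-\d\beta$.

Let $C$ be a closed SL cone in $\C^m$ whose singular set is exactly $\{0\}$. Let $\Si$ be its link, and write $C'=C\setminus\{0\}=\Si\times(0,\infty)$, with radius $r$. By \cite[Th.~3.8]{J4}, for some $\zeta>0$ the inclusion of $C'$ extends to a symplectic embedding
\[
\Phi_C:\{\xi\in T^*C':|\xi|<2\zeta r\}\longrightarrow\C^m.
\]
It is equivariant: if $D_t$ is dilation by $t$ then $\Phi_C\circ(t^{-2}D_t^*\xi)=t^{-1}\Phi_C\circ\xi\circ D_t$.

Let $m_\Si(\alpha)$ be the dimension of the space of harmonic functions on $C'$ which are homogeneous of order $\alpha$. We shall use the fact that
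\begin{equation}
\text{no nonzero $b\in\C^m$ is tangent to $C'$ everywhere.}
\label{notan}
\end{equation}
Otherwise $C$ would be invariant under translation by $\R b$, and so nonsingular at 0. As $C'$ is Lagrangian, \eqref{notan} says that the linear functions $\om'(b,\cdot)$ restrict injectively to $C$. They are harmonic, so $m_\Si(1)\ge2m$.

\begin{dfn}
Let $V$ be a vector space of functions $v$ on $\Si$ with $r^2v$ harmonic. Call $V$ {\it integrable} if there is a smooth family $g(v)\in C^\infty(\Si)$ for small $v\in V$, with $g(0)=0$ and $\d g|_0(v)=v$, such that each $\Phi_C\circ\d(r^2g(v))$ parametrizes an SL cone. Given such a $V$, for $\ell\in(0,2]$ put
\[
d_C(\ell)=\sum_{0<\alpha\le\ell}m_\Si(\alpha)-
\begin{cases}0,&\ell<1,\\2m,&1\le\ell<2,\\2m+\dim V,&\ell=2.\end{cases}
\]
\end{dfn}

The tangent space to the ${\rm SU}(m)$-orbit of $C$ is integrable. For this $V$ the number $d_C(2)$ is Joyce's {\it stability index}, and $C$ is called {\it stable} if it vanishes \cite[\S3.1]{J5}. One may also rotate the components of $C'$ separately.

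\subsection{SL $m$-folds with conical singularities}

Let $X\subset M$ be compact and connected, with $X'=X\setminus\{x_1,\ldots,x_n\}$ a nonsingular SL $m$-fold and $n\ge1$. Then $X$ has {\it conical singularities} with cones $C_i$ if the following holds for some $\mu\in(2,3)$. There are charts $\Up_i:B_R\to M$ on a ball in $\C^m$, with $\Up_i(0)=x_i$, $\Up_i^*\om=\om'$ and $\Up_i^*\Om|_0=\psi(x_i)^m\Om'$. In these, $X'$ is parametrized near $x_i$ by a map from $\Si_i\times(0,R')$ whose $k^{\rm th}$ derivative differs from that of the inclusion of $C_i'$ by $O(r^{\mu-1-k})$, for $k=0,1$.

Let $\D$ be the discrete set of $\alpha\ge0$ with $m_{\Si_i}(\alpha)>0$ for some $i$. We take $\mu$ with $(2,\mu]\cap\D=\emptyset$. Fix an integrable space $V_i$ for each $C_i$, with family $g_i$, and put
\[
d(\ell)=\textstyle\sum_id_{C_i}(\ell),\qquad
\ell_*=\sup\{\ell\in(0,2]:d(\ell)=0\}>0.
\]
Write $X_1',\ldots,X_q'$ for the components of $X'$, and $\I_{X'}$ for the image of $H^1_{\rm cs}(X')$ in $H^1(X')$.

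For $k\ge2$, integration identifies $H^k_{\rm cs}(X')$ with $H_k(X)^*$. A class $\Gamma\in H_k(X)$ is represented by a cycle which near $x_i$ is the cone on a cycle in $\Si_i$. We write $\pd_i\Gamma\in H_{k-1}(\Si_i)$ for the class of the latter, oriented as the boundary of the truncated cone. The closures of the $X_k'$ form a basis of $H_m(X)$.

\begin{thm}[{\cite[Th.s 3.9--3.13]{J4}}]
\label{nbX}
Take a family of deformations of $(M,J,\om,\Om)$. After shrinking $R,R'$ and $\F$, we can write $X'$ as the union of a compact set $K$ and ends $S_i\cong\Si_i\times(0,R')$, so that the following exist and depend smoothly on $s$.
\begin{itemize}
\item[\rm(a)] Functions $A_i$ on $S_i$, independent of $s$, with $|\d A_i|<\zeta r$ and $\nabla^kA_i=O(r^{\mu-k})$ for all $k\ge0$.
\item[\rm(b)] Charts $\Up_i^s:B_R\to M$ with disjoint images, $\Up_i^0=\Up_i$, $\Up_i^s(0)=x_i$ and $(\Up_i^s)^*\om^s=\om'$.
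\item[\rm(c)] Embeddings $\Phi^s_{X'}$ in $M$ of a neighbourhood of the zero section of $T^*X'$, with $\Phi^0_{X'}$ the identity on $X'$, such that $\Phi^s_{X'}(\xi)=\Up_i^s\circ\Phi_{C_i}(\xi+\d A_i)$ for $|\xi|<\zeta r$ over $S_i$, and $(\Phi^s_{X'})^*\om^s=\hat\om+\nu^s$.
\end{itemize}
Here $\nu^s$ is pulled back from $X'$, and $[\nu^s]\cdot\Gamma=[\om^s]\cdot\Gamma$ for all $\Gamma\in H_2(X)$. It lies in a fixed space $\V$ of closed $2$-forms, supported in the interior of $K$, which maps isomorphically to $H^2_{\rm cs}(X')$.
\end{thm}

We take $R'$ so small that $\Phi_{C_i}(\xi)\in B_{R/2}$ when $r\le R'$ and $|\xi|\le\frac32\zeta r$. Fix a cutoff function $\chi_+(r)$ equal to 1 for $r\le R'/8$ and to 0 for $r\ge R'/4$.

For $y\in H^1(\Si_i)$ let $\hat y$ be its harmonic representative, pulled back to $C_i'$. Choose 1-forms $\alpha({\bf y})$ on $X'$, linear in ${\bf y}\in\bigoplus_iH^1(\Si_i)$, with
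\begin{equation}
\alpha({\bf y})=-\hat y_i\text{ on }S_i,\qquad\d\alpha({\bf y})\in\V,\qquad
[\d\alpha({\bf y})]\cdot\Gamma=\textstyle\sum_iy_i\cdot\pd_i\Gamma.
\label{alpha}
\end{equation}
To get the first two properties, cut off $-\hat y_i$ inside $K$ and subtract a 1-form supported in the interior of $K$. The third is then Stokes' Theorem.

\subsection{Asymptotically Conical SL $m$-folds}

A closed, nonsingular SL $m$-fold $L\subset\C^m$ is {\it AC with cone $C$ and rate} $\lambda<2$ if outside a compact set it is parametrized by a map from $\Si\times(T,\infty)$ whose $k^{\rm th}$ derivative differs from that of the inclusion of $C'$ by $O(r^{\lambda-1-k})$, for $k=0,1$. Any larger number below 2 is then also a rate, so we lose nothing by taking $\lambda\ge0$.

Let $\Y\subseteq H^1(\Si)$ and $\cZ\subseteq H^{m-1}(\Si)$ be the images of $H^1(L)$ and $H^{m-1}(L)$. Primitives of $\om'$ and $\Im\Om'$ restrict to closed forms on $L$, and so define $Y(L)\in\Y$ and $Z(L)\in\cZ$. These are unchanged by translating $L$.

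\begin{thm}[{\cite[Th.s 4.5--4.9]{J4}}]
\label{nbL}
Let $L$ have rate $\lambda\in[0,2)$. For large $T$ we can write $L$ as the union of a compact set $K_L$ and an end $\Si\times(T,\infty)$, with these properties.
\begin{itemize}
\item[\rm(a)] There is a function $E$ on the end with $\nabla^kE=O(r^{\lambda-k})$ for all $k\ge0$, such that $\xi_L=\d E-\widehat{Y(L)}$ has $|\xi_L|<\zeta r$. The inclusion of $L$ extends to a symplectic embedding $\Phi_L$ of a neighbourhood of the zero section of $T^*L$, with $\Phi_L(\xi)=\Phi_C(\xi+\xi_L)$ for $|\xi|<\zeta r$ over the end.
\item[\rm(b)] For each locally constant function $c$ on $\Si$ there is a unique harmonic function $u^c$ on $L$ with $\nabla^k(u^c-c)=O(r^{a-k})$ for all $k\ge0$ and $a\in(2-m,0)$.
\end{itemize}
\end{thm}

In \cite{J4} the sign of $Y(L)$ is fixed so that $[\xi_L]=Y(L)$. Our minus sign arises because a primitive of $\om'$ pulls back under $\Phi_C\circ\xi$ to $-\xi$ plus an exact form.

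\subsection{Weighted H\"older spaces}

Give $X'$ and $L$ reference metrics $h$ equal to the cone metric on the ends, and smooth functions $\rho>0$ equal to $r$ on the ends. The {\it small ball\/} about $x$ is the ball of radius $c\rho(x)$. Here $c>0$ is fixed so that these balls are convex and $\rho$ varies on each by a factor of less than $\frac{11}{10}$. For a function $u$, a 1-form $\beta$ and an $m$-form $f$, put
\[
\an u(x)=\Bigl\|\frac u{\rho(x)^2}\Bigr\|_{C^{2,1/2}},\quad
\an\beta(x)=\Bigl\|\frac\beta{\rho(x)^2}\Bigr\|_{C^{1,1/2}},\quad
\an f(x)=\Bigl\|\frac f{\rho(x)^m}\Bigr\|_{C^{0,1/2}},
\]
taking norms on the small ball about $x$ in the metric $\rho(x)^{-2}h$. These quantities are unchanged by the rescaling
\begin{equation}
(h,\rho,u,\beta,f)\longmapsto(t^2h,t\rho,t^2u,t^2\beta,t^mf).
\label{scale}
\end{equation}
Let $\cC_\delta,\A_\delta,\B_\delta$ be the Banach spaces of functions, {\it closed\/} 1-forms and $m$-forms with finite norm $\|\cdot\|_\delta=\sup\rho^{2-\delta}\an{\,\cdot\,}$. Thus $\cC_\delta$ is the usual weighted space $C^{2,1/2}_\delta$. On $X'$ write $P\beta=\d(\psi^m*\beta)$.

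The next theorem is the standard Fredholm theory of manifolds with conical ends \cite{LM}. See \cite[\S2, \S5, \S7.3]{J1} for these operators, and \cite{Mar,MP} for H\"older norms.

\begin{thm}
\label{fred}
Let $\delta>0$ with $\delta\notin\D$.
\begin{itemize}
\item[\rm(a)] $P\d:\cC_\delta(X')\to\B_\delta(X')$ is injective, with closed image of codimension $\sum_i\sum_{0\le\alpha<\delta}m_{\Si_i}(\alpha)$. Every linear functional vanishing on the image has the form $f\mapsto\int_{X'}uf$, where $u$ is smooth and $P\d u=0$.
\item[\rm(b)] If $L$ is AC with cone $C_i$, then $\d*\d:\cC_\delta(L)\to\B_\delta(L)$ is surjective.
\end{itemize}
\end{thm}

On $L$ we can also prescribe the flux through the end.

\begin{prop}
\label{onto}
In Theorem {\rm\ref{fred}(b)}, let $\Pi:H^{m-1}(\Si)\to\cZ$ be a projection. Then $u\mapsto\bigl(\d*\d u,\Pi[*\d u|_{\pd K_L}]\bigr)$ maps $\cC_\delta(L)$ onto $\B_\delta(L)\oplus\cZ$.
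\end{prop}

\begin{proof}
The functions $u^c$ lie in $\cC_\delta(L)$, so it is enough to show that $c\mapsto[*\d u^c|_{\pd K_L}]\in\cZ$ is onto. If $c$ is in the kernel then
\[
\int_L|\d u^c|^2=\lim_{r\to\infty}\int_{\Si\times\{r\}}(u^c-c)*\d u^c=0,
\]
as we see by taking $a<1-m/2$. So $u^c$ is locally constant, and the rank is $b^0(\Si)-b^0(L)$. As $L$ has no compact components, the exact sequence $H^{m-1}(L)\to H^{m-1}(\Si)\to H^m_{\rm cs}(L)\to0$ shows that this is $\dim\cZ$.
\end{proof}

\subsection{Review of the main results of \cite{J4} and \cite{Imagi}}

Let $L_i$ be AC with cone $C_i$, and write $K_i,E_i,\Y_i,\cZ_i,\Pi_i$ for the objects attached to it above. We say that submanifolds {\it converge} in an open set if on each compact subset they are eventually graphs of normal vector fields on the limit, which tend to 0 in $C^{1,1/2}$.

\begin{dfn}
\label{desing}
A sequence of compact submanifolds $N^j\subset M$ {\it desingularizes $X$ with bubbles $L_i$ at scales} $t_i^j\to0$ if there are {\it centres} $b_i^j\to0$ in $\C^m$ such that
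\begin{itemize}
\item[(a)] $N^j$ converges to $X'$ in $M\setminus\{x_1,\ldots,x_n\}$;
\item[(b)] $(\Up_i^{-1}(N^j)-b_i^j)/t_i^j$ converges to $L_i$ in $\C^m$; and
\item[(c)] $(\Up_i^{-1}(N^j)-b_i^j)/r^j$ converges to $C_i'$ in $\C^m\setminus\{0\}$ whenever $r^j\to0$ and $t_i^j/r^j\to0$.
\end{itemize}
\end{dfn}

For $y_i\in\Y_i$ and $z_i\in\cZ_i$, the two cohomological equations are
\begin{align}
[\om^s]\cdot\Gamma&=\textstyle\sum_it_i^2\,y_i\cdot\pd_i\Gamma
&&\text{for all }\Gamma\in H_2(X),\label{Y}\\
[\Im\Om^s]\cdot\Gamma&=\textstyle\sum_it_i^m\psi(x_i)^m\,z_i\cdot\pd_i\Gamma
&&\text{for all }\Gamma\in H_m(X).\label{Z}
\end{align}
Suppose they hold with $t_i=t$ small, $y_i=Y(L_i)$ and $z_i=Z(L_i)$, and that the glued manifold is connected. Then SL desingularizations in $(M,J^s,\om^s,\Om^s)$ are known to exist in these cases:
\begin{itemize}
\item the rates are negative, both sides of \eqref{Y} vanish identically, and $|s|\le t^{\kappa+m/2}$ for a certain $\kappa>1$, by \cite[Th.~7.14]{J4};
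\item the rates are at most 0, $m<6$, both sides of \eqref{Z} vanish identically, and $|s|\le t^\vartheta$ for a certain $\vartheta\in(0,2)$, by \cite[Th.~8.9]{J4};
\item the rates are at most 0 and $|s|<t^\vartheta$ with $\vartheta>2$, by \cite[Th.~1.4 \& \S2]{Imagi}. Imagi also allows $Y(L_i)$ and $Z(L_i)$ to be multiplied by factors tending to 1 at a power rate.
\end{itemize}

\section{The obstruction space}
\label{s3}

Fix a level $\ell\in(0,2]$, and any $\delta\in(\ell,\mu]$ such that $(\ell,\delta]$ is disjoint from $\D\cup\{2\}$. Then $\delta>1$ exactly when $\ell\ge1$, and $\delta>2$ exactly when $\ell=2$.

\subsection{Moving the singular points, cones and K\"ahler form}

\begin{dfn}
\label{psi}
Let $\E$ be a finite-dimensional space of smooth functions with compact support in $M\setminus\{x_1,\ldots,x_n\}$. We use small parameters
\[
p=(s,e),\qquad e=(\phi,{\bf b},{\bf v})\in\E\oplus(\C^m)^n\oplus\textstyle\bigoplus_iV_i.
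\]
Consider those $G\in{\rm Sp}(2m,\R)$ for which $x\mapsto\Up_i^s(b+Gx)$ pulls $\Om^s$ back to a positive multiple of $\Om'$ at $x=0$. They form a principal ${\rm SU}(m)$-bundle over the space of $(s,b)$. Choose a local section $G_i(s,b)$ with $G_i(0,0)=1$, choosing $G_i(0,b)$ first, independently of the family.

The map $x\mapsto b_i+G_i(s,b_i)x$ is the time one flow of a small polynomial Hamiltonian of degree at most 2 without constant term, smooth in $(s,b_i)$. Our convention is that $H$ generates the field $V$ with $V\cdot\om'=-\d H$. Cut these Hamiltonians off outside $B_{R/2}$ and transfer them to $M$ by $\Up_i^s$. The time one flow is a symplectomorphism $\Psi_1$ of $(M,\om^s)$. Let $H_{\bf b}\in C^\infty(M)$ be the derivative of its Hamiltonian at $p=0$ in the direction $\bf b$. Then
\begin{equation}
H_{\bf b}\circ\Up_i(x)=-\om'(b_i,x)+O(|x|^2).
\label{Hb}
\end{equation}

Put $\d^c\phi=-\d\phi\circ J^s$, and let $\Psi_2$ be the time one flow of the fields $V_\tau$ with $V_\tau\cdot(\om^s+\tau\d\d^c\phi)=-\d^c\phi$. It is the identity near each $x_i$. Set
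\[
\Psi^p=\Psi_2\circ\Psi_1,\qquad\Theta^p=(\Psi^p)^*\Im\Om^s,\qquad\Theta_i^p=(\Up_i^s)^*\Theta^p.
\]
By Moser's argument and the choice of $G_i$ we have
\begin{equation}
(\Psi^p)^*(\om^s+\d\d^c\phi)=\om^s,\qquad\Theta_i^p|_0=c_i(p)\Im\Om',
\label{moser}
\end{equation}
where $c_i$ is smooth and $c_i(0)=\psi(x_i)^m$. For a small 1-form $\beta$ on $X'$ define
\[
F_X(p,\beta)=\Bigl(\Phi^s_{X'}\circ\bigl(\beta+\textstyle\sum_i\d(\chi_+r^2g_i(v_i))\bigr)\Bigr)^*\Theta^p.
\]
\end{dfn}

We use the following shorthand. Fix a small $c_0>0$. Let $F(p,\beta)$ be an $m$-form depending on $p$ and locally on $\beta$, and let $\kappa$ be a positive function. We write $F=O_2(\kappa)$ if on the small ball about each $x$ it is a smooth function of $(p,\beta)$ for $|p|,\an\beta(x)\le c_0$, and its derivatives of orders $0,1,2$ are at most $C\kappa(x)$. Derivatives are measured using $|p|$ and $\an{\,\cdot\,}(x)$, and $C$ is independent of $x$.

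\begin{lem}
\label{FX}
We have $F_X=O_2(1)$ and $F_X(\,\cdot\,,0)=O_2(\rho^{\mu-2})$. Also $F_X(0,0)=0$, and the derivative of $F_X$ at $(0,0)$ in the direction $(e,\beta)$ is $P\beta+Qe$, where
\[
Qe=P\bigl((\d^c\phi+\d H_{\bf b})|_{X'}+\textstyle\sum_i\d(\chi_+r^2v_i)\bigr).
\]
\end{lem}

\begin{proof}
The last sentence follows from \eqref{var}. By compactness, the estimates need checking only on $S_i$ for small $r$. Put $\cN(\xi,\Theta)=(\Phi_{C_i}\circ\xi)^*\Theta$. Then on $S_i$
\begin{equation}
F_X(p,\beta)=\cN(\beta+\xi_X,\Theta_i^p),\qquad\xi_X=\d\bigl(A_i+\chi_+r^2g_i(v_i)\bigr).
\label{xiX}
\end{equation}
Equivariance gives $t^{-m}D_t^*\cN(\xi,\Theta)=\cN(t^{-2}D_t^*\xi,t^{-m}D_t^*\Theta)$. Taking $t=\rho(x)$ moves the small ball about $x$ into $\Si_i\times[\frac12,2]$.

There $\cN$ is linear in $\Theta$, and polynomial in $\nabla\xi$ with coefficients smooth in $\xi$. So it is a smooth map from $C^{1,1/2}$ to $C^{0,1/2}$. On bounded sets of $\xi$ with $|\xi|\le\frac32\zeta r$, its derivatives of order at most 3 are bounded by a multiple of the $C^4$ norm of $\Theta$. By \eqref{moser} and Taylor's Theorem,
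\begin{equation}
t^{-m}D_t^*\Theta_i^p=c_i(p)\Im\Om'+O(t)
\label{taylor}
\end{equation}
on bounded subsets of $\C^m$, together with all derivatives in $x$ and $p$. Hence $F_X=O_2(1)$. As $\an{\d A_i}=O(r^{\mu-2})$, it also follows that $F_X(p,0)$ differs by $O_2(r^{\mu-2}+r)$ from $\cN\bigl(\d(r^2g_i(v_i)),c_i(p)\Im\Om'\bigr)$. This is zero for all $p$, by the definition of $g_i$.
\end{proof}

\subsection{The definition and dimension of $\O_\ell$}

\begin{dfn}
Let $\B^0_\delta\subset\B_\delta(X')$ be the subspace of forms with integral zero over each $X_k'$. It contains $P\A_\delta(X')$ and the image of $Q$, by Stokes' Theorem, Lemma \ref{FX} and $\delta\le\mu$. The {\it obstruction space} is
\[
\O_\ell=\B_\delta^0\big/\bigl\{P\beta+Q(0,{\bf b},{\bf v}):
\beta\in\A_\delta(X'),\ {\bf b}\in(\C^m)^n,\ v_i\in V_i\bigr\}.
\]
It does not depend on the cutoff functions, on the family $\F$, or on the $L_i$.
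\end{dfn}

Note that each $\beta\in\A_\delta(X')$ is exact on the ends. Since $\delta>0$,
\begin{equation}
\beta=\d u\text{ on }S_i,\quad\text{where }u=\textstyle\int_0^r\beta(\pd_r)\,\d r
\text{ has }\an u\le C\|\beta\|_\delta\,r^{\delta-2}.
\label{prim}
\end{equation}

\begin{prop}
\label{obs}
{\rm(a)} We have $\dim\O_\ell\le d(\ell)$, with equality if $\I_{X'}=0$.

{\rm(b)} Let $W\subseteq M\setminus\{x_1,\ldots,x_n\}$ be an open set meeting every $X_k'$. Then there is a space $\E$ of smooth functions with compact support in $W$ such that $\phi\mapsto Q(\phi,0,0)$ induces an isomorphism $\E\to\O_\ell$.
\end{prop}

\begin{proof}
Let $\K$ be spanned by the functions $\chi_+c$ on $S_i$ with $c$ locally constant, together with the $H_{\bf b}|_{X'}$ if $\delta>1$, and the $\chi_+r^2v_i$ if $\delta>2$. By \eqref{notan} and \eqref{Hb} these have nonzero leading terms of orders 0, 1 and 2 respectively. So $\K\cap\cC_\delta=0$, and Theorem \ref{fred}(a) shows that $P\d:\cC_\delta\oplus\K\to\B_\delta$ has index $-d(\ell)$.

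An element $u$ of its kernel is bounded, with $|\d u|=O(\rho^{-1})$. As $m\ge3$, integration by parts shows that $\d u=0$. Thus the kernel has dimension $q$, and the image has codimension $d(\ell)$ in $\B^0_\delta$. This image maps to zero in $\O_\ell$, so $\dim\O_\ell\le d(\ell)$.

If $\I_{X'}=0$ then by \eqref{prim} every $\beta\in\A_\delta$ is exact, with a primitive in $\cC_\delta\oplus\K$. Also $H_{\bf b}|_{X'}$ and $\chi_+r^2v_i$ lie in $\cC_\delta$ whenever they were omitted from $\K$. So the image is exactly the subspace we divide by. This proves (a).

For (b), note that $J$ takes $TX'$ to the normal bundle. By prescribing the normal derivative of $\phi\in C^\infty_{\rm cs}(W)$, we can therefore make $\d^c\phi|_{X'}$ any smooth 1-form $\beta$ with compact support in $W\cap X'$. So it is enough to show that the corresponding $P\beta$ span $\O_\ell$.

By Theorem \ref{fred}(a), a functional on $\O_\ell$ is $f\mapsto\int uf$ with $P\d u=0$. If it kills all these $P\beta$ then $\d u=0$ on $W\cap X'$. By unique continuation $u$ is constant on each $X_k'$, and the functional is zero.
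\end{proof}

From now on $\E$ is as in (b). Choose $m$-forms $\Xi_k$ with integral 1, supported in the interior of $K\cap X_k'$. Then, with $\beta\in\A_\delta(X')$ and ${\bf a}\in\R^q$,
\begin{equation}
(\beta,e,{\bf a})\longmapsto P\beta+Qe-\textstyle\sum_ka_k\Xi_k
\quad\text{maps onto }\B_\delta(X').
\label{ontoX}
\end{equation}

\section{Desingularizing at arbitrary rates and scales}
\label{s4}

\subsection{Setting up the problem}

\begin{dfn}
\label{par}
Let $L_1,\ldots,L_n$ be AC SL $m$-folds with cones $C_i$ and rate $\lambda\in[0,\ell)$. The {\it gluing parameters} are $\pi=(s,{\bf t},{\bf y},{\bf z})$, where $s\in\F$, $t_i\in(0,1)$, $y_i\in\Y_i$ and $z_i\in\cZ_i$. Put $t_+=\max_it_i$, $t_-=\min_it_i$ and
\[
|\pi|=|s|+t_++\textstyle\sum_i|y_i-Y(L_i)|+\sum_i|z_i-Z(L_i)|.
\]
Let $\cP_\epsilon$ be the open set of $\pi$ with $|\pi|<\epsilon$ and
\begin{equation}
|s|+t_+^{2-\lambda}<t_-^{2-\ell}.
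\label{range}
\end{equation}
When $\ell=2$, \eqref{range} is automatic for small $\epsilon$.
\end{dfn}

We shall decrease $\epsilon$ finitely many times. Constants $C$, including those in $O_2$, are independent of $\pi\in\cP_\epsilon$. The symbol $o(1)$ denotes a quantity tending to zero uniformly as $|\pi|\to0$.

\begin{dfn}
\label{glue}
Let $N$ be the compact manifold made from $K$, the {\it necks} $\Si_i\times(t_iT,R')$ and the $K_i$. The union of $K$ and the necks is a subset of $X'$. The union of $K_i$ and the $i^{\rm th}$ neck is a subset of $L_i$, rescaled by $t_i$ as in \eqref{scale}, and we always use \eqref{scale} to move functions and forms between $L_i$ and $N$. This gives $N$ a metric, a function $\rho$ and local norms $\an{\,\cdot\,}$.

Let $\chi_-$ be a fixed cutoff function of $r/t_i$, equal to 0 for $r\le2Tt_i$ and to 1 for $r\ge4Tt_i$. Choose closed 1-forms $\alpha_i(y)$ on $L_i$, linear in $y\in\Y_i$ and equal to $-\hat y$ on the end. Put $\alpha_i=\alpha_i(y_i-Y(L_i))$ and $\alpha=\alpha(t_1^2y_1,\ldots,t_n^2y_n)$. On the $i^{\rm th}$ neck define the closed 1-form
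\begin{equation}
\xi_i=\d\bigl[\chi_-\bigl(A_i+\chi_+r^2g_i(v_i)\bigr)\bigr]
+\d\bigl[\chi_+t_i^2E_i(\,\cdot\,,r/t_i)\bigr]-t_i^2\hat y_i.
\label{xi}
\end{equation}
Thus $X$ is cut off only at the inner end of the neck, and $L_i$ only at the outer end.

Let $p=(s,e)$ have $|p|\le c_0$, where for now the $s$ in $p$ is a free variable. For a 1-form $\beta$ on $N$ with $\an\beta\le c_0$, define $\iota_{p,\beta}:N\to M$ by
\[
\iota_{p,\beta}=\begin{cases}
\Phi^s_{X'}\circ(\alpha+\beta)&\text{on }K,\\
\Up_i^s\circ\Phi_{C_i}\circ(\xi_i+\beta)&\text{on the $i^{\rm th}$ neck},\\
\Up_i^s\circ D_{t_i}\circ\Phi_{L_i}\circ(\alpha_i+\beta)&\text{on }K_i\subset L_i.
\end{cases}
\]

To see that this makes sense, note that $\xi_i$ differs by $\bigl(O(|p|)+o(1)\bigr)r$ from the rescaled $\xi_{L_i}$ when $r\le t_i^{1/2}$, and from $\d A_i$ when $r\ge t_i^{1/2}$. So $|\xi_i+\beta|\le\frac32\zeta r$ for small $c_0$ and $\epsilon$. Near $r=R'$ we have $\xi_i=\d A_i+\alpha$, and near $r=t_iT$ the form $\xi_i$ is the rescaling of $\xi_{L_i}+\alpha_i$. So the three formulae fit together, by Theorems \ref{nbX} and \ref{nbL}.

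Let $\theta_i^p$ be a primitive of $\Theta^p$ on $\Up_i^s(B_R)$, and define
\[
F(p,\beta)=\iota_{p,\beta}^*\Theta^p,\qquad
Z_i(p,\beta)=\bigl(t_i\psi(x_i)\bigr)^{-m}
\bigl[\iota_{p,\beta}^*\theta_i^p|_{\pd K_i}\bigr]\in H^{m-1}(\Si_i).
\]
The {\it flux} $Z_i$ is independent of the choice of primitive.
\end{dfn}

If $\beta$ is closed then $\iota_{p,\beta}^*\om^s$ equals $\nu^s-\d\alpha$ on $K$ and vanishes elsewhere. Both $\nu^s$ and $\d\alpha$ lie in $\V$, so \eqref{alpha} gives
\begin{equation}
\iota_{p,\beta}^*\om^s=0\quad\text{if $\d\beta=0$ and \eqref{Y} holds.}
\label{lag}
\end{equation}

\subsection{Estimating $\Im\Om^s$ on $N$}

\begin{dfn}
Let $U_i\subset N$ be the union of $K_i$ and $\Si_i\times(t_iT,R'/2]$. The deviations of $X$ and $t_iL_i$ from the cone are measured by
\[
\kappa_X=\rho^{\mu-2},\qquad
\kappa_L=\begin{cases}(t_i/\rho)^{2-\lambda}&\text{on }U_i,\\
t_+^{2-\lambda}&\text{outside }\bigcup_iU_i.\end{cases}
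\]
Choose $\eta\in(0,\frac12)$ so small that $(1-2\eta)(2-\ell)>2-\delta$, and that $\gamma=2-(1-\eta)(2-\lambda)$ lies in $(\lambda,\ell)\setminus\D$. Define
\[
\sigma=\bigl(|s|+t_+^{2-\lambda}\bigr)^{1-2\eta},\quad
w_X=\sigma\rho^{\delta-2},\quad w_L=\kappa_L^{1-\eta},\quad w=\max(w_X,w_L).
\]
On $U_i$ we have $w_L=(\rho/t_i)^{\gamma-2}$ and $w_X/w_L=(\rho/r_i)^{\delta-\gamma}$, where $r_i^{\delta-\gamma}=t_i^{2-\gamma}/\sigma$.
\end{dfn}

The next lemma is the only place where \eqref{range} is used.

\begin{lem}
\label{wts}
{\rm(a)} $|s|+t_+^{2-\gamma}=o(\sigma)$, and $\sigma$, $w_X$, $r_i$, $t_i/r_i$ and $\min(\kappa_X,\kappa_L)$ are all $o(1)$.

{\rm(b)} $\kappa_L\le Cw$, $w\le C$ and $\sigma(\kappa_X+\kappa_L)\le Cw$.

{\rm(c)} $\min(\kappa_X,\kappa_L)$, $\kappa_L(w_X+\sigma)$ and $\kappa_Xw_L$ are all $o(w)$.
\end{lem}

\begin{proof}
Put $\Lambda=|s|+t_+^{2-\lambda}$. Then $|s|+t_+^{2-\gamma}\le2\Lambda^{1-\eta}=2\Lambda^\eta\sigma$, which also gives $r_i=o(1)$. By \eqref{range},
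\[
(t_i/r_i)^{\delta-\gamma}=\sigma t_i^{\delta-2}\le t_i^{(1-2\eta)(2-\ell)+\delta-2}=o(1).
\]
Hence $w_X\le C\sigma\max_i(1,t_i^{\delta-2})=o(1)$. On $U_i$ we have $\kappa_X=o(1)$ where $\rho\le t_i^{1/2}$, and $\kappa_L=o(1)$ on the rest of $N$. This proves (a). Part (b) holds as $\kappa_L\le C$ and $\delta\le\mu$.

For (c), we have $\min(\kappa_X,\kappa_L)\le\min(\kappa_X,\kappa_L)^\eta w_L$, and the second claim follows from (a) and (b). On $U_i$,
\[
\kappa_Xw_L/w=\rho^{\mu-2}\min\bigl(1,(r_i/\rho)^{\delta-\gamma}\bigr),
\]
which is $o(1)$ both for $\rho\le r_i^{1/2}$ and for $\rho\ge r_i^{1/2}$. Outside the $U_i$ we have $w_L/w\le Ct_+^{2-\gamma}/\sigma=o(1)$.
\end{proof}

In particular $w=w_X$ near $\pd U_i$, so $w$ is continuous. Next we compare $F$ with its models. On $L_i$ put $F_i(\beta)=\psi(x_i)^m(\Phi_{L_i}\circ\beta)^*\Im\Om'$. Then $F_i(0)=0$, and by \eqref{var} the derivative at 0 is $P_i\beta=\psi(x_i)^m\d*\beta$.

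\begin{prop}
\label{est}
The following estimates hold on $N$.
\begin{itemize}
\item[\rm(a)] $F=O_2(1)$.
\item[\rm(b)] $F-F_X=O_2(\kappa_L)$ on small balls disjoint from the $K_i$.
\item[\rm(c)] $F(0,\cdot\,)-F_i=O_2(\kappa_X+|\pi|\kappa_L)$ on small balls centred in $U_i$.
\item[\rm(d)] $F(\,\cdot\,,0)=O_2(\kappa_X+\kappa_L)$.
\item[\rm(e)] Measure $\beta$ by $\sup_{\pd K_i}\an\beta$. Then $Z_i$ has uniformly bounded derivatives of orders $1$ and $2$. Also $Z_i(0,0)=Z(L_i)+o(1)$, and $\pd_\beta Z_i(0,0)$ is within $o(1)$ of the map $\beta\mapsto[*\beta|_{\pd K_i}]$ computed on $L_i$.
\end{itemize}
\end{prop}

\begin{proof}
On balls meeting $K$ we have $F(p,\beta)=F_X(p,\alpha+\beta)$ with $\an\alpha\le Ct_+^2$. This gives (a) and (b) there. On balls meeting $K_i$, working on $L_i$, we have
\[
F(p,\beta)=\bigl(\Phi_{L_i}\circ(\alpha_i+\beta)\bigr)^*\bigl(t_i^{-m}D_{t_i}^*\Theta_i^p\bigr),
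\qquad\an{\alpha_i}\le C|\pi|.
\]
So (a) and (c) hold there by \eqref{taylor}. The same formula, with the radial primitive of $\Theta_i^p$ in place of $\Theta_i^p$, computes $\psi(x_i)^mZ_i$. Together with \eqref{var} this gives (e).

The remaining balls lie in a neck, where $F(p,\beta)=\cN(\beta+\xi_i,\Theta_i^p)$. We use the bounds on $\cN$ from the proof of Lemma \ref{FX}, which give (a) at once. By \eqref{xiX} and \eqref{xi},
\[
\xi_i-\xi_X=\d\bigl[(\chi_--1)(A_i+\chi_+r^2g_i(v_i))\bigr]
+\d\bigl[\chi_+t_i^2E_i(\,\cdot\,,r/t_i)\bigr]-t_i^2\hat y_i.
\]
The first term and its $v_i$-derivatives are bounded, and supported where $\kappa_L\ge C^{-1}$. The others are independent of $p$ and have size $O(\kappa_L)$, as $\lambda\ge0$. The Mean Value Theorem now gives (b).

When $p=0$, the difference between $\xi_i$ and the rescaled $\xi_{L_i}$ is
\[
\d[\chi_-A_i]+\d\bigl[(\chi_+-1)t_i^2E_i(\,\cdot\,,r/t_i)\bigr]
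-t_i^2\bigl(\hat y_i-\widehat{Y(L_i)}\bigr).
\]
The first term has size $O(\kappa_X)$. The second is bounded, and supported where $\kappa_X\ge C^{-1}$. The third has size $O(|\pi|\kappa_L)$. By \eqref{taylor}, replacing $\Theta_i^0$ by $\psi(x_i)^m\Im\Om'$ makes a change of $O_2(\rho)$, and $\rho\le C\kappa_X$. This proves (c).

Finally, (d) follows from (a) on balls meeting $K_i$, and from (b) and Lemma \ref{FX} on the others.
\end{proof}

\subsection{The equation and its linearization}

\begin{dfn}
Let $\cal X$ be the space of triples ${\bf x}=(\beta,e,{\bf a})$, with $\beta$ a closed $C^{1,1/2}$ 1-form on $N$, $e$ as in Definition \ref{psi} and ${\bf a}\in\R^q$. Let $\cal T$ be the space of pairs $(f,{\bf z}')$, with $f$ a $C^{0,1/2}$ $m$-form on $N$ and ${\bf z}'\in\bigoplus_i\cZ_i$. Give them the norms
\[
\|{\bf x}\|=\sup_N\frac{\an\beta}w+\frac{|e|+|{\bf a}|}\sigma,\qquad
\|(f,{\bf z}')\|=\sup_N\frac{\an f}w+|{\bf z}'|.
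\]
Now take $p=(s,e)$ with $s$ as in $\pi$, and define
\[
\cS_\pi({\bf x})=\Bigl(F(p,\beta)-\textstyle\sum_ka_k\Xi_k,\
\bigl(\Pi_iZ_i(p,\beta)-z_i\bigr)_{i=1}^n\Bigr)\in{\cal T}.
\]
As $w\le C$, this is defined on a ball in $\cal X$ of radius independent of $\pi$, which we take to be at most 1. Let ${\cal L}_\pi:{\cal X}\to{\cal T}$ be the derivative in $\bf x$ of the right hand side at $p=0$, $\beta=0$.
\end{dfn}

\begin{prop}
\label{nonlin}
$\|\cS_\pi(0)\|=o(1)$ and $\bigl\|\d\cS_\pi|_{\bf x}-{\cal L}_\pi\bigr\|\le C\|{\bf x}\|+o(1)$.
\end{prop}

\begin{proof}
Parts (a)--(c) of Proposition \ref{est} give $\an{F(0,0)}\le C\min(\kappa_X,\kappa_L)+C|\pi|\kappa_L$. By part (d), changing $p$ from 0 to $(s,0)$ adds at most $C|s|(\kappa_X+\kappa_L)$. All these terms are $o(w)$ by Lemma \ref{wts}. The flux component of $\cS_\pi(0)$ is $o(1)$ by part (e).

Put $\tau=\|{\bf x}\|+|s|/\sigma$, so that $|p|\le\tau\sigma$ and $\an\beta\le\tau w$. By part (a), on each small ball $\pd_\beta F(p,\beta)-\pd_\beta F(0,0)$ has norm at most $C(|p|+\an\beta)\le C\tau$. By parts (a) and (d), $\pd_eF(p,\beta)-\pd_eF(0,0)$ has norm at most
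\[
C\an\beta+C|p|(\kappa_X+\kappa_L)\le C\tau w.
\]
By part (e), the derivative of $Z_i$ changes by at most $C\tau$. As $|s|/\sigma=o(1)$, the result follows.
\end{proof}

\begin{prop}
\label{inv}
For small $\epsilon$, ${\cal L}_\pi$ has a right inverse of norm at most $C$.
\end{prop}

\begin{proof}
The surjections in \eqref{ontoX} and in Proposition \ref{onto}, the latter with weight $\gamma$, have finite-dimensional kernels. Fix bounded right inverses for them.

Let $\|(f,{\bf z}')\|\le1$. Using a fixed cutoff function of $r/r_i$ which changes on $[r_i,2r_i]$, write $f=f_X+\sum_if_i$. Here $f_i$ is supported in $U_i\cap\{\rho\le2r_i\}$, and $f_X$ vanishes on $U_i\cap\{\rho\le r_i\}$. By the definition of $r_i$ we have $\an{f_X}\le Cw_X$ and $\an{f_i}\le Cw_L$. That is, $\|f_X\|_\delta\le C\sigma$ on $X'$ and $\|f_i\|_\gamma\le C$ on $L_i$. So we can solve
\begin{gather*}
P\beta_X+Qe-\textstyle\sum_ka_k\Xi_k=f_X,\qquad\|\beta_X\|_\delta+|e|+|{\bf a}|\le C\sigma,\\
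P_i\d u_i=f_i,\qquad\Pi_i[*\d u_i|_{\pd K_i}]=z_i',\qquad\|u_i\|_\gamma\le C.
\end{gather*}

Write $\beta_X=\d u$ on the ends as in \eqref{prim}. Let $\tilde\beta_X$ be $\beta_X$ on $K$, $\d(\chi_-u)$ on the necks and 0 on the $K_i$. Let $\tilde\beta_i=\d(\chi_+u_i)$, where $u_i$ is moved to $N$ and $\chi_+=1$ on $K_i$, and extend it by zero. These are closed 1-forms on $N$ with $\an{\tilde\beta_X}\le Cw_X$ and $\an{\tilde\beta_i}\le Cw_L$. Hence
\[
R'_\pi(f,{\bf z}')=\bigl(\tilde\beta_X+\textstyle\sum_i\tilde\beta_i,\,e,\,{\bf a}\bigr)
\]
defines a linear map of norm at most $C$.

The first component of ${\cal L}_\pi(\tilde\beta_X,e,{\bf a})$ differs from $f_X$ by at most $C\kappa_L(w_X+\sigma)$. On balls meeting $K_i$ or $\{\chi_-\ne1\}$ this follows from Proposition \ref{est}(a), as there $f_X=0$ and $\kappa_L\ge C^{-1}$. On the others it follows from Proposition \ref{est}(b).

The first component of ${\cal L}_\pi(\tilde\beta_i,0,0)$ differs from $f_i$ by at most $C(\kappa_X+|\pi|)w_L$. On balls in $U_i$ where $\chi_+=1$ this follows from Proposition \ref{est}(c). On the other balls meeting the support of $\tilde\beta_i$ it follows from Proposition \ref{est}(a), as there $f_i=0$ and $\kappa_X\ge C^{-1}$.

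Both errors are $o(w)$ by Lemma \ref{wts}(c). Near $\pd K_i$ only $\tilde\beta_i$ is nonzero, and $|e|\le C\sigma$. So by Proposition \ref{est}(e) the $i^{\rm th}$ flux component of ${\cal L}_\pi R'_\pi(f,{\bf z}')$ is $z_i'+o(1)$. Thus $\|{\cal L}_\pi R'_\pi-1\|=o(1)$, and $R'_\pi({\cal L}_\pi R'_\pi)^{-1}$ is the right inverse we want.
\end{proof}

\subsection{The main result}

\begin{thm}
\label{main}
Let $(M,J,\om,\Om)$ be an almost Calabi--Yau $m$-fold with $m\ge3$, and $X$ a compact, connected SL $m$-fold in $M$ with conical singularities $x_1,\ldots,x_n$ and cones $C_1,\ldots,C_n$. Let $\ell\in(0,2]$, and let $W\subseteq M\setminus\{x_1,\ldots,x_n\}$ be an open set meeting every component of $X'$. Then there is a vector space $\E\subset C^\infty_{\rm cs}(W)$ with
\[
\dim\E=\dim\O_\ell\le d(\ell)
\]
which has the following property.

Take any family of deformations $(M,J^s,\om^s,\Om^s)$, and any AC SL $m$-folds $L_1,\ldots,L_n$ with cones $C_1,\ldots,C_n$ and rate $\lambda\in[0,\ell)$. Then for some $\epsilon>0$ there are functions $\phi^\pi\in\E$ and compact, nonsingular submanifolds $\tilde N^\pi\subset M$ diffeomorphic to $N$, depending smoothly on $\pi=(s,{\bf t},{\bf y},{\bf z})$ in the set $\cP_\epsilon$ of Definition {\rm\ref{par}}, such that:
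\begin{itemize}
\item[\rm(a)] If $\pi$ satisfies \eqref{Y} and \eqref{Z}, then $\tilde N^\pi$ is special Lagrangian in $(M,J^s,\om^s+\d\d^c\phi^\pi,\Om^s)$.
\item[\rm(b)] Along any sequence with $|\pi|\to0$ we have $\phi^\pi\to0$, the $\tilde N^\pi$ desingularize $X$ with bubbles $L_i$ at scales $t_i$, and $\tilde N^\pi\to X$ as currents.
\end{itemize}
\end{thm}

\begin{proof}
Take $\E$ from Proposition \ref{obs}. We first make the right inverses depend smoothly on $\pi$. Reparametrizing the necks smoothly in $\bf t$, identify all the manifolds $N$. Then $\cal X$ and $\cal T$ are fixed H\"older spaces, and $\cS_\pi({\bf x})$ and ${\cal L}_\pi$ are smooth in $(\pi,{\bf x})$. The metric and the weights vary continuously, so near each $\pi_0$ the norms are within a uniform factor of those at $\pi_0$.

If $R_0$ is the right inverse of Proposition \ref{inv} at $\pi_0$, then $R_0({\cal L}_\pi R_0)^{-1}$ is a smooth, uniformly bounded family of right inverses near $\pi_0$. Convex combinations of right inverses are right inverses. So a partition of unity on $\cP_\epsilon$ gives a smooth family $R_\pi$ with ${\cal L}_\pi R_\pi=1$ and $\|R_\pi\|\le C$.

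By Proposition \ref{nonlin}, for small $\epsilon$ the map ${\bf f}\mapsto{\bf f}-\cS_\pi(R_\pi{\bf f})$ has Lipschitz constant at most $\frac12$ on a ball in $\cal T$ of fixed radius, and moves 0 by $o(1)$. It therefore has a unique fixed point $\bf f$ there, of norm $o(1)$. By uniqueness and the Implicit Function Theorem, $\bf f$ is smooth in $\pi$. Put $(\beta,e,{\bf a})=R_\pi{\bf f}$, $p=(s,e)$ and $\iota=\iota_{p,\beta}$. Then
\begin{equation}
\iota^*\Theta^p=\textstyle\sum_ka_k\Xi_k,\qquad\Pi_iZ_i(p,\beta)=z_i,\qquad
\sup_N\an\beta+|p|=o(1).
\label{sol}
\end{equation}

Locally $\beta=\d u$, and the first equation is a second order equation for $u\in C^{2,1/2}$ with smooth coefficients. By Proposition \ref{est} and Lemma \ref{wts}(a), its symbol at each point is within $o(1)$ of that of $P\d$ or $P_i\d$, so it is elliptic. Elliptic regularity, applied to this equation and its $\pi$-derivatives, shows that $\beta$ is smooth on $N\times\cP_\epsilon$. Let $\phi^\pi$ be the $\E$-component of $e$, and $\tilde N^\pi=\Psi^p\circ\iota(N)$.

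Next we prove (b). As $|\pi|\to0$ the charts $\Psi^p\circ\Up_i^s$ converge smoothly to $\Up_i$. So we may check Definition \ref{desing} in these charts, taking their origins as centres. By \eqref{xi} and \eqref{sol}, $\iota$ converges in $C^{1,1/2}$ on compact sets to the inclusion of $X'$. After rescaling by $t_i^{-1}$ it converges to the inclusion of $L_i$, and after rescaling at an intermediate scale to that of $C_i'$.

Moreover a point of the neck at radius $r$ is mapped to distance between $C^{-1}r$ and $Cr$ from the centre, and $K_i$ to distance at most $Ct_i$. So no other part of $N$ appears in these limits. It also follows that two points with the same image have comparable values of $\rho$. If $\iota$ failed to be an embedding along a sequence, then a subsequence would contradict $C^1$ convergence to one of the three embeddings above. So $\iota$ is an embedding for small $\epsilon$. The image of $\{\rho\le r\}$ has volume $O(r^m)$, which gives convergence as currents.

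It remains to prove (a). By \eqref{moser} and \eqref{lag}, $\tilde N^\pi$ is Lagrangian for $\om^s+\d\d^c\phi^\pi$. So we must show that ${\bf a}=0$. On $K_i$ we have $\iota^*\Theta^p=0$, so $\iota^*\theta_i^p$ is closed there and $Z_i(p,\beta)\in\cZ_i$. Hence $Z_i(p,\beta)=z_i$.

Represent a class $\Gamma\in H_*(X)$ of degree at least 2 by a chain in $K$ together with cones on the $\pd_i\Gamma$. Prolong this chain along the necks to a chain $\tilde\Gamma$ in $N$ with boundary in $\bigcup_i\pd K_i$. Capping off $\iota(\tilde\Gamma)$ inside the contractible sets $\Up_i^s(B_R)$ gives a cycle homologous to $\Gamma$ in $M$. So for any closed form $\Theta$ on $M$, with primitives $\theta_i$ on these sets,
\begin{equation}
[\Theta]\cdot\Gamma=\int_{\tilde\Gamma}\iota^*\Theta
+\sum_i\int_{\pd_i\Gamma\subset\pd K_i}\iota^*\theta_i.
\label{stokes}
\end{equation}
Take $\Theta=\Theta^p$, which is cohomologous to $\Im\Om^s$, and let $\Gamma$ be the class of the closure of $X_k'$. We get
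\[
[\Im\Om^s]\cdot\Gamma=a_k+\textstyle\sum_it_i^m\psi(x_i)^mz_i\cdot\pd_i\Gamma.
\]
Thus \eqref{Z} gives $a_k=0$.
\end{proof}

If $\phi^\pi\ne0$ then the new K\"ahler form need not be Ricci-flat, even when $\om^s$ is. But if $\O_\ell=0$ the ambient structure is untouched. This always happens for $\ell<\ell_*$, which gives:

\begin{thm}
\label{common}
Let $X$ and the family be as in Theorem {\rm\ref{main}}. Suppose the $L_i$ have rate $\lambda<\ell_*$, and let $\vartheta>2-\ell_*$. Then there is $\epsilon>0$ and a smooth family of compact, nonsingular SL $m$-folds $\tilde N^\pi$ in $(M,J^s,\om^s,\Om^s)$, indexed by those $\pi$ with
\[
|\pi|<\epsilon,\qquad t_1=\cdots=t_n=t,\qquad|s|\le t^\vartheta
\]
which satisfy \eqref{Y} and \eqref{Z}. They converge as in Theorem {\rm\ref{main}(b)}.
\end{thm}

\begin{proof}
We may take $\lambda\ge0$. Choose $\ell$ with $\max(\lambda,2-\vartheta)<\ell<\ell_*$. Then $\E=0$, and \eqref{range} holds for small $t$.
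\end{proof}

As $\ell_*>0$, this contains \cite[Th.s 6.12, 7.14 \& 8.9]{J4} and \cite[Th.~1.4]{Imagi}.

\begin{ex}
If $C$ is stable then $d_C(2)=0$. The same holds for a union of two transverse SL planes. For then the only positive orders up to 2 are 1 and 2, we have $m_\Si(1)=2m$, and all harmonic quadratics are integrated by rotating the planes separately. So if every $C_i$ is of one of these two kinds, then $\O_2=0$.
\end{ex}

\begin{ex}
Let $\varsigma={\rm e}^{2\pi i/3}$, and let $M=(\C/{\mathbb Z}[\varsigma])^3$ be flat. The planes $\varsigma^k\R^3$ for $k=0,1,2$ cover SL tori $T_k$, any two of which meet only at 0. Their union $X$ has one singular point, with $d(2)=9-6=3$ for the largest choice of $V_1$.

Nevertheless $\O_2=0$. In the proof of Proposition \ref{obs}, replace the $H_{\bf b}$ by all the $\chi_+l$ with $l$ linear on one of the planes and zero on the others. The same count shows that $P\d$ then maps onto $\B_\delta^0$. But $\d l$ extends to a parallel 1-form on $X'$, so $P\d(\chi_+l)=P(\d(\chi_+l)-\d l)$ lies in $P\A_\delta$.

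Now pull back $J$ and $\Om$ by $s\in{\rm SL}(2,\R)$ near 1, acting on the first coordinate, and keep $\om$ fixed. Equation \eqref{Y} is trivial. We have $[\Im\Om^s]\cdot[T_k]=\Im(\varsigma^{-k}s(\varsigma^k))$, and these three functions are local coordinates on ${\rm SL}(2,\R)$. So \eqref{Z} can always be solved for $s$. Thus {\it every} AC SL 3-fold with this cone is a bubble of compact SL 3-folds in flat tori. This includes those of rate 1 which Pacini \cite{Pac} obtains by gluing Lawlor necks into generic translates of the three planes.
\end{ex}

\section{Necessary conditions for desingularization}
\label{s5}

\subsection{The cohomological equations}

The following argument is essentially that of \cite[\S3]{Imagi}.

\begin{prop}
\label{nec}
Let $s^j\to0$, and suppose SL $m$-folds $N^j$ in $(M,J^{s^j},\om^{s^j},\Om^{s^j})$ desingularize $X$ with bubbles $L_i$ at scales $t_i^j$. Then there are $y_i^j\to Y(L_i)$ in $\Y_i$ and $z_i^j\to Z(L_i)$ in $\cZ_i$ such that \eqref{Y} and \eqref{Z} hold for large $j$.
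\end{prop}

\begin{proof}
Take $T$ large and $R'$ small. By Definition \ref{desing}, for large $j$ we can parametrize $N^j$ by a map $\iota:N\to M$ which is close to the inclusion on $K$, takes $K_i$ and the $i^{\rm th}$ neck into $\Up_i(B_R)$, and on $K_i$ converges after rescaling to the inclusion in $\C^m$.

In the chart $\Up_i$ take the radial primitives of $\om^{s^j}$ and $\Im\Om^{s^j}$ about $b_i^j$. They pull back to closed forms on $K_i$. Write their classes on $\pd K_i$ as $(t_i^j)^2y_i^j$ and $(t_i^j\psi(x_i))^mz_i^j$, so that $y_i^j\in\Y_i$ and $z_i^j\in\cZ_i$. After rescaling, the primitives converge to primitives of $\om'$ and $\psi(x_i)^m\Im\Om'$. Hence $y_i^j\to Y(L_i)$ and $z_i^j\to Z(L_i)$. The two equations follow from \eqref{stokes}.
\end{proof}

Together with Theorem \ref{main} for $\ell=2$, this gives:

\begin{thm}
\label{iff}
Suppose $\O_2=0$. Let $L_i$ be AC SL $m$-folds with cones $C_i$ and any rates, and let $s^j\to0$ and $t_i^j\to0$ be any sequences with $t_i^j>0$. Then the following are equivalent.
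\begin{itemize}
\item[\rm(a)] For large $j$ there are SL $m$-folds in $(M,J^{s^j},\om^{s^j},\Om^{s^j})$ which desingularize $X$ with bubbles $L_i$ at scales $t_i^j$.
\item[\rm(b)] There are $y_i^j\to Y(L_i)$ in $\Y_i$ and $z_i^j\to Z(L_i)$ in $\cZ_i$ satisfying \eqref{Y} and \eqref{Z} for large $j$.
\end{itemize}
\end{thm}

\subsection{Restrictions on the rates and on $|s|$}

We finish by showing that in general one cannot omit both $\E$ and the restrictions on $\lambda$ and $s$ from Theorem \ref{main}.

\begin{thm}
\label{sharp}
Suppose $\I_{X'}=0$ and $\ell<2$, and let $\delta$ and $\E$ be as in {\rm\S\ref{s3}}. Let $\phi^j\to0$ in $\E$. Suppose SL $m$-folds $N^j$ in $(M,J,\om+\d\d^c\phi^j,\Om)$ desingularize $X$ with bubbles $L_i$, of any rates, at a common scale $t^j$. Then $|\phi^j|=O\bigl((t^j)^{2-\delta}\bigr)$, and each $L_i$ has a translate with rate $\delta$.
\end{thm}

\begin{proof}
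We drop the index $j$ and take $s=0$. Note that $\delta<2$ and $\delta\ne1$. Let ${\bf b}=(b_i)$ be the centres. Put $e=(\phi,{\bf b},0)$ if $\delta>1$, and $e=(\phi,0,0)$ if $\delta<1$. For $e$ of this form we claim that
\begin{equation}
\|\beta\|_\delta+|e|\le C\|P\beta+Qe\|_\delta\quad\text{for all }\beta\in\A_\delta(X').
\label{inj}
\end{equation}
The operator has closed image by Theorem \ref{fred}(a), so we need only check that it is injective. If $P\beta+Qe=0$ then $\phi=0$, by the choice of $\E$. As $\I_{X'}=0$, the form $\beta+\d H_{\bf b}$ (or $\beta$, if $\delta<1$) is $\d u$ with $u\in\cC_\delta\oplus\K$ and $P\d u=0$. So it vanishes, as in the proof of Proposition \ref{obs}. If $\delta>1$ then \eqref{notan} and \eqref{Hb} give ${\bf b}=0$. Hence $\beta=0$, proving \eqref{inj}.

The forms $\om$ and $\Theta^e$ vanish on $\hat N=(\Psi^e)^{-1}(N)$. The $\hat N$ also satisfy Definition \ref{desing}, with centres $\hat b_i=0$ if $\delta>1$ and $\hat b_i=b_i$ if $\delta<1$. Put $\tau=t+\sum_i|\hat b_i|$.

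Given $\varepsilon\in(0,c_0)$, there is $R_0$ such that the following holds for large $j$, with $r_0=R_0\tau$. Outside balls of radius comparable to $r_0$ about the $x_i$, $\hat N$ is the image of $\Phi^0_{X'}\circ\beta$, for a closed 1-form $\beta$ on $\{\rho>r_0/2\}$ with $\an\beta\le\varepsilon$ on $\{\rho\ge r_0\}$. Otherwise this would fail at a sequence of points with $\rho/\tau\to\infty$. But near such points $\hat N$ and $X$ have the same rescaled limit, by (a) and (c) of Definition \ref{desing}. The constants $C$ below are independent of $\varepsilon$ and $R_0$.

Let $-y_i$ be the class of $\beta$ on $\Si_i$. Computing it at $r=r_0$ gives $|{\bf y}|\le Cr_0^2$. As $\beta$ is closed, $\sum_iy_i\cdot\pd_i\Gamma=0$ for all $\Gamma\in H_2(X)$, so $\alpha({\bf y})$ is closed by \eqref{alpha}. On the ends write $\beta-\alpha({\bf y})=\d u$, choosing the constants so that $|u|\le Cr_0^2$ for $r_0\le r\le4r_0$. Cut $u$ off between $3r_0$ and $2r_0$. This gives $\beta'\in\A_\delta(X')$, zero for $\rho\le2r_0$ and equal to $\beta-\alpha({\bf y})$ for $\rho\ge3r_0$, with
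\begin{equation}
\an{\beta-\beta'}\le C(r_0/\rho)^2\le Cr_0^{2-\delta}\rho^{\delta-2}\quad\text{for }\rho\ge r_0.
\label{cut}
\end{equation}

For $\rho\ge r_0$ we have $F_X(e,\beta)=0$, so Lemma \ref{FX} gives $\an{P\beta+Qe}\le C(|e|+\an\beta)^2$. For $\rho\le r_0$ we have $\an{P\beta'+Qe}=\an{Qe}\le C\le Cr_0^{2-\delta}\rho^{\delta-2}$. Combining these with \eqref{inj} and \eqref{cut},
\[
\|\beta'\|_\delta+|e|\le C\bigl(\varepsilon\|\beta'\|_\delta+|e|^2+r_0^{2-\delta}\bigr).
\]
Fix $\varepsilon$ with $C\varepsilon\le\frac12$, and so fix $R_0$. As $e\to0$, we conclude that
\begin{equation}
|\phi|=O(\tau^{2-\delta}),\qquad\an\beta=O\bigl((\rho/\tau)^{\delta-2}\bigr)\text{ for }\rho\ge R_0\tau.
\label{decay}
\end{equation}

Take any subsequence along which $t/\tau\to t^\infty$ and $\hat b_i/\tau\to b_i^\infty$. Then $\tau^{-1}\Up_i^{-1}(\hat N)$ converges to $t^\infty L_i+b_i^\infty$ if $t^\infty>0$, and to $C_i+b_i^\infty$ away from its vertex if $t^\infty=0$. The rescalings of $\d A_i$ tend to zero. So by \eqref{decay} the limit is, outside a compact set, the image of $\Phi_{C_i}\circ\beta^\infty$ with $\an{\beta^\infty}=O(r^{\delta-2})$.

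Suppose $t^\infty=0$. Then $\delta<1$, and $b_i^\infty\ne0$ for some $i$. For $x\in C_i'$, the distance from $rx$ to $C_i+b_i^\infty$ is $O(r^{\delta-1})$, and so tends to 0 as $r\to\infty$. But it also tends to the length of the normal component of $b_i^\infty$ at $x$. This contradicts \eqref{notan}.

So $t^\infty>0$ for every such subsequence. Hence $\tau=O(t)$, and $L_i+b_i^\infty/t^\infty$ has rate $\delta$.
\end{proof}

\begin{cor}
\label{sharpcor}
Suppose $\I_{X'}=0$.
\begin{itemize}
\item[\rm(a)] $X$ has SL desingularizations in $(M,J,\om,\Om)$ with bubbles $L_i$ at a common scale if and only if each $L_i$ has a translate of rate $0$, and \eqref{Y} and \eqref{Z} hold with $s=0$, equal $t_i$, $y_i=Y(L_i)$ and $z_i=Z(L_i)$.
\item[\rm(b)] Let $0<\vartheta<2-\ell_*$. Then there is a family $(M,J,\om+s\,\d\d^c\phi,\Om)$ with the following property. If $t^j\to0$ and $s^j=(t^j)^\vartheta$, then no SL $m$-folds in the members $s^j$ desingularize $X$ at the common scale $t^j$, whatever the bubbles.
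\end{itemize}
\end{cor}

\begin{proof}
In (a), sufficiency follows from Theorem \ref{common}, since translating the bubbles only changes the centres. Conversely, the equations follow from Proposition \ref{nec} on dividing by powers of $t^j$ and taking limits. Theorem \ref{sharp} with $\phi^j=0$ gives translates of the $L_i$ whose rate is below every positive element of $\D$. Such an AC SL $m$-fold has rate 0, by \cite[Th.~4.7(b)]{J4}.

For (b), take $\ell=\ell_*$ and $\delta<2-\vartheta$. Then $\dim\E=d(\ell_*)>0$ by Proposition \ref{obs}, so we can choose $0\ne\phi\in\E$. If desingularizations existed, Theorem \ref{sharp} would give $(t^j)^\vartheta=O\bigl((t^j)^{2-\delta}\bigr)$, which is false.
\end{proof}

The cohomology classes are constant in the family of (b), so \eqref{Y} and \eqref{Z} do not detect this obstruction.

\begin{ex}
Let $M$ be the Fermat quintic in ${\mathbb{CP}}^4$ with its Ricci-flat metric. Its real locus $X_0\cong{\mathbb{RP}}^3$ is special Lagrangian for a suitable phase of $\Om$. For $\varsigma={\rm e}^{2\pi i/5}$, the map $G={\rm diag}(1,1,\varsigma,\varsigma,\varsigma^3)$ preserves $\om$ and $\Om$. Any two of $X_0,GX_0,G^2X_0$ meet transversely, exactly at $[1,-1,0,0,0]$ and $[0,0,1,-1,0]$. Their union $X$ has two triple points and $H^1(X')=0$. So Corollary \ref{sharpcor} applies to $X$, with $\ell_*=1$ and $\dim\O_1=6$.
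\end{ex}

\end{document}
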